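# A short proof of the singular normal forms in Lie's problem on projective vector fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bryant, Manno and Matveev classified, near generic points, the two-dimensional metrics with at least two independent projective vector fields. Manno, Matveev and Salis recently found the normal forms at the remaining points. We give a short proof of their theorem, in all signatures and including its uniqueness statement. Instead of gluing generic models, we show that a differential equation satisfied by one model holds on the whole surface, and we solve it at the singular point.

## 1. Introduction

Throughout, $(M,g)$ is a connected surface with a $C^\infty$ metric of any signature, and $R$ is its scalar curvature. A vector field is *projective* if its flow preserves unparametrised geodesics. These fields form a Lie algebra $\mathfrak p(g)$. In 1882 Lie [L] asked for the local forms of all metrics with $\dim\mathfrak p(g)\ge2$.

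### Known results

The letters $\varepsilon,\varepsilon_i,\eta$ denote signs. The *models of type A* are the following metrics, with $a\ne0$ and $b\notin\{-2,0,1\}$:

$$\varepsilon_1e^{(b+2)x}dx^2+\varepsilon_2e^{bx}dy^2,\tag{A1}$$

$$a\Big(\frac{e^{(b+2)x}dx^2}{(e^{bx}+\varepsilon_2)^2}+\varepsilon_1\frac{e^{bx}dy^2}{e^{bx}+\varepsilon_2}\Big),\tag{A2}$$

$$a\Big(\frac{e^{2x}dx^2}{x^2}+\varepsilon_1\frac{dy^2}{x}\Big).\tag{A3}$$

The *models of type B* are (B1) and (B2), given by formulas (A1) and (A2) with $b=1$, and

$$a\Big(\frac{dx^2}{x(2x^2+cx+\varepsilon_2)^2}+\varepsilon_1\frac{x\,dy^2}{2x^2+cx+\varepsilon_2}\Big),\qquad a>0,\ c\in\mathbb R.\tag{B3}$$

A point is *regular* if some neighbourhood of it has constant curvature or is isometric to an open subset of a model. Otherwise it is *singular*.

**Theorem 0** (Bryant–Manno–Matveev [BMM, §1.1 and §2.3]).

1. If $\dim\mathfrak p(g)\ge2$, the regular points are dense.
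2. On a connected open subset of a model, $\mathfrak p$ has basis $\partial_y,\ \partial_x+y\partial_y$ in type A, and has dimension 3 in type B.
3. Distinct models of type A have no isometric open subsets.

This generic classification is the starting point of [MMS], and it is our only input beyond textbook differential geometry. We prove the main theorem of [MMS].

**Theorem 1** (Manno–Matveev–Salis [MMS, Theorem 2]). *If $\dim\mathfrak p(g)\ge2$, then near every singular point there are coordinates in which $g$ is one of*

$$\varepsilon\,(1+yx^{n-1})^{-\frac n{n-1}}\,dx\,dy,\tag{I}$$

$$\kappa\Big(\varepsilon_1\frac{dx^2}{D^2}+\varepsilon_2\frac{dy^2}{D}\Big),\tag{II}$$

$$\kappa\Big(\frac{2\,dx\,dy}{D^{3/2}}+\varepsilon\frac{x^n\,dy^2}{D}\Big),\tag{III}$$

$$\kappa\Big(\frac{g_S}{\varphi}-\frac{\varepsilon(c+2S)}{4\varphi^2}\,dS^2\Big).\tag{IV}$$

*The notation is as follows.*

- *$\kappa>0$, $c\in\mathbb R$, $n\ge3$ is an integer, and $D=1+\eta x^n$.*
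- *If $n$ is odd, then $\eta=1$, and $\varepsilon=1$ in (I).*
- *$S$ is one of $x^2+y^2$, $-x^2-y^2$, $x^2-y^2$. The flat metric $g_S$ is $S(dx,dy)$, and $\varphi=1+c\varepsilon S+2\varepsilon S^2$.*

*The projective algebra has dimension 2 for (I)–(III) and dimension 3 for (IV). Metrics from different entries, or with different parameters, have no isometric nonempty open subsets.*

This is the list of [MMS], regrouped. Form (I) is their 1(a). Form (II) with $\eta=\pm1$ gives 1(b,c), form (III) gives 1(d,e), and form (IV) gives 2(a,b). Their integer $h$ is given by $n=h+2$, or by $n=2h+2$ when $\eta=-1$.

### What is new

The new contribution is the proof. To my knowledge, the only previous proof is the one in [MMS]. It extends isometries along projective flows, develops geodesics ending at singular points into the models, and studies the growth of curvature invariants model by model. It then rules out accumulating singular curves, extends Killing fields with the Kostant connection, and matches parameters across the singular set.

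We replace these steps by two arguments.

- **If a point of type A exists** (§3), a linear identity between Killing tensors holds on all of $M$. It reduces to two scalar ODEs. Forms (I)–(III) then follow because a smooth homogeneous function of one variable is a monomial.
- **Otherwise** (§4), one Hessian equation, common to all models of type B, continues to all of $M$. Its solutions are determined by their data at one point, which gives (IV). No Killing or projective field has to be extended.

Neither argument needs information about the shape of the singular set. Section 5 proves the statements on dimension and uniqueness. It also recovers Theorems 3 and 4 of [MMS], which are steps of the proof there, as corollaries.

Several tools are borrowed. Lemma 2 is standard, and versions of it appear in [BMM, MMS]. The null coordinates in (3) are standard; see [BM]. Equations of the form (8) are treated in Bryant's notes [B, §5], and Lemma 4 is a classical argument of É. Cartan. The nondegeneracy of the critical points of $R$ in type B is also used in [MMS].

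## 2. Unique continuation

A *Killing tensor* is a symmetric tensor $T$ such that $T(\dot\gamma,\dots,\dot\gamma)$ is constant along every geodesic. Examples are $g$, and $k$ and $k^2$ when $k=g(K,\cdot)$ for a Killing field $K$.

**Lemma 2.**

1. *A Killing tensor that vanishes on a nonempty open set vanishes on $M$.*
2. *If $Z$ is projective, then $T_Z=\mathcal L_Zg-\frac23\operatorname{tr}_g(\mathcal L_Zg)\,g$ is a Killing tensor. It determines $\mathcal L_Zg$ pointwise.*
3. *A projective field that is Killing (respectively zero) on a nonempty open set is Killing (respectively zero) on $M$.*

*Proof.* 1. Let $T$ vanish on an open set $V$, and let $C$ be a convex normal neighbourhood meeting $V$. For each $z\in C$, the polynomial $T_z$ vanishes on the nonempty open set $\exp_z^{-1}(V\cap C)$. So $T=0$ on $C$, and connectedness finishes the proof.

2. For projective $Z$, the tensor $h=\mathcal L_Zg$ satisfies the classical equation
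$$\nabla_lh_{ij}=2\omega_lg_{ij}+\omega_ig_{jl}+\omega_jg_{il}$$
for some 1-form $\omega$. Hence $d\operatorname{tr}h=6\omega$ and $(\nabla_vh)(v,v)=4\omega(v)g(v,v)$, so $(\nabla_vT_Z)(v,v)=0$. Also $h=T_Z-2(\operatorname{tr}T_Z)g$.

3. Apply part 1 to $T_Z$, and for the second claim also to $g(Z,\cdot)$. ∎

## 3. Surfaces with a point of type A

Assume that $\dim\mathfrak p(g)\ge2$ and that a connected open set $U\subset M$ is isometric to part of a model of type A.

### A global identity

All three models have the form

$$g=CN^2e^{(2-b)x}dx^2+N\,dy^2,\qquad \frac{dN}{dx}=N(b-\beta N)\ne0,\tag{1}$$

with constants $C\ne0$, $\beta$ and $b\neq-2$. Here $\beta=0$ for (A1), $b\beta\ne0$ for (A2), and $b=0$ for (A3). Up to translation of $x$, the nonconstant solutions of the ODE in these three cases are

$$N=\text{const}\cdot e^{bx},\qquad N=\frac b\beta\,\frac{e^{bx}}{e^{bx}\pm1},\qquad N=\frac1{\beta x}.$$

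So, conversely, every metric (1) with the same $b,\beta$ becomes a model of the same family after translating $x$ and rescaling $y$.

By Lemma 2, restriction $\mathfrak p(g)\to\mathfrak p(g|_U)$ is injective. By Theorem 0 the target has dimension 2, so it is bijective. Hence $\partial_y$ and $\partial_x+y\partial_y$ extend to projective fields $K$ and $X$ on $M$. By Lemma 2, $K$ is Killing and $[K,X]=K$.

Put $k=g(K,\cdot)$ and $N=g(K,K)$. On $U$, formula (1) gives

$$\mathcal L_Xg=(b+2-2\beta N)\,g+\beta k^2.\tag{2}$$

This is equivalent to $T_X=-\frac13(b+2)g+\beta k^2$, an identity between Killing tensors. Therefore **(2) holds on all of $M$**.

### Reduction to ODEs

The field $K$ has no zeros. Suppose $K(z)=0$. Then $A=(\nabla K)_z$ is a nonzero skew endomorphism of a plane, so it is invertible. Evaluating $[K,X]=K$ at $z$ gives $AX(z)=0$, so $X(z)=0$. Differentiating the same relation at $z$ gives $BA-AB=A$, where $B=(\nabla X)_z$. Multiplying by $A^{-1}$ and taking traces gives $0=2$, a contradiction.

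Fix any $z\in M$. Near $z$, define $u$ by $du=\iota_K\mathrm{vol}$. Then $K(u)=0$, and $N$ is a function of $u$. Take a curve through $z$ that is orthogonal to $K$ if $N(z)\neq0$, and null and transverse to $K$ if $N(z)=0$. Flowing it along $K$ gives coordinates $(u,y)$ with $K=\partial_y$ and $|\det g|=1$. Thus

$$g=\pm\frac{du^2}{N}+N\,dy^2\quad\text{if }N(z)\ne0,\qquad g=\pm2\,du\,dy+N\,dy^2\quad\text{if }N(z)=0.\tag{3}$$

Put $\xi=X(u)$. From $[X,K]=-K$ we get

$$X(N)=(\mathcal L_Xg)(K,K)-2N,\qquad d\xi=\mathcal L_X\iota_K\mathrm{vol}=(\operatorname{div}X-1)\,du.$$

So $\xi$ is a function of $u$. Writing $'=d/du$, identity (2) gives

$$\xi N'=N(b-\beta N),\qquad \xi'=b+1-\tfrac32\beta N.\tag{4}$$

### Solving the ODEs

**Case (a): $N$ is constant near $z$.** By (3), $g$ is flat near $z$, so $z$ is regular.

In the other two cases, $N$ is not constant on any neighbourhood of $z$.

**Case (b): $\xi(z)\neq0$.** Uniqueness for the first equation of (4) gives $N(b-\beta N)\ne0$ at $z$. Define $x$ by $dx=du/\xi$. Then (4) gives
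$$N_x=N(b-\beta N),\qquad (\xi^2/N^3)_x=(2-b)\,\xi^2/N^3.$$
So (3) takes the form (1), and $z$ is regular.

**Case (c): $\xi(z)=0$.** The value $N_0=N(z)$ satisfies $N_0(b-\beta N_0)=0$.

We first show $b\ne0$. If $b=0$, then $\beta\neq0$, $N_0=0$ and $\xi'(z)=1$. So $N/\xi$ is smooth, and the linear equation $N'=-\beta(N/\xi)\,N$ forces $N\equiv0$ near $z$, which is excluded.

Now put

$$(\mu,\lambda)=\begin{cases}(b,\ b+1)&\text{if }N_0=0,\\(-b,\ 1-b/2)&\text{if }N_0=b/\beta,\end{cases}\qquad w=N-N_0,\qquad H=1-\frac{\beta w}\mu .$$

System (4) reads $\xi w'=\mu wH$ and $\xi'=\lambda-\frac32\beta w$. In particular $\xi H'=-\beta wH$. Hence the smooth functions $x=\xi H^{-3/2}$ and $W=w/H$, which vanish at $z$, satisfy

$$x'=\lambda H^{-3/2},\qquad \xi W'=\mu W.$$

If $\lambda=0$, then $x$, $\xi$ and $W$ vanish identically, which is excluded. So $x$ can replace $u$ as a coordinate, and

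$$x\,\frac{dW}{dx}=nW,\qquad n=\mu/\lambda.$$

On each side of $0$, $W$ is a constant multiple of $|x|^n$. It is smooth, vanishes at $0$, and is not identically zero. Therefore $n$ is a positive integer and $W=c_0x^n$, with the same $c_0\ne0$ on both sides. Since $n$ equals $b/(b+1)$ or $2b/(b-2)$, and $b\neq-2$, we have $n\ge3$.

Put $D=1/H=1+(\beta c_0/\mu)x^n$. Then

$$du=\frac{dx}{\lambda D^{3/2}},\qquad N=\frac{N_0}{D}\ \text{ if }N_0\ne0,\qquad N=\frac{c_0x^n}{D}\ \text{ if }N_0=0.$$

Substitute these into (3).

- If $\beta\ne0$, rescale $x$ so that $D=1+\eta x^n$, with $\eta=1$ for odd $n$. Rescaling $y$ then gives (II) if $N_0\ne0$, and (III) if $N_0=0$.
- If $\beta=0$, then $N_0=0$ and $D=1$. Since $n\ne2$, rescaling $x$ and $y$ gives
$$g=\varepsilon\Big(dx\,dy+\frac{x^n}{n-1}\,dy^2\Big),\tag{5}$$
with $\varepsilon=1$ for odd $n$. Substituting $x(1+yx^{n-1})^{-1/(n-1)}$ for $x$ turns (5) into (I).

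So near every singular point $g$ has one of the forms (I)–(III).

## 4. Surfaces with no point of type A

Assume that regular points are dense and that none has type A. If none has type B either, then $dR\equiv0$ and there are no singular points. So assume that some point has type B.

### The Hessian equation

Put $w=e^{-x}$ in (B1) and (B2), and $w=x$ in (B3). The three models become

$$a_1\frac{dw^2}{w\,m^2}+a_2\frac{w}{m}\,dy^2,\qquad m=w^2,\quad w(1+\varepsilon_2w),\quad 2w^2+cw+\varepsilon_2,$$

with nonzero constants $a_1,a_2$. Rescaling $w$ (by a factor of either sign) and $y$ gives

$$g=\frac{dt^2}{t\,f(t)^2}\pm\frac{t}{f(t)}\,dy^2,\qquad f(t)=t^2+pt+q.\tag{6}$$

Changing the sign in (6) gives another model of the same family.

Any metric $dt^2/E(t)+N(t)\,dy^2$ satisfies $\nabla dt=\frac{E'}{2E}dt^2+\frac12EN'dy^2$. For (6) this gives

$$|dt|^2=tf^2,\qquad \nabla dt=\tfrac12(q-t^2)f\,g+\frac{3f'}{2f}\,dt^2,\tag{7}$$

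where $|dt|^2=g^{-1}(dt,dt)$. Unlike (6), these equations make sense at $t=0$ when $q\neq 0$.

A *solution* on an open set is a pair $(t,f)$, consisting of a smooth function and a monic quadratic polynomial, such that $f(t)$ has no zeros and (7) holds. Solutions have the following four properties.

**(F1)** At a critical point of $t$, equations (7) give $t=0$ and $\nabla dt=\frac12q^2g$, with $q=f(0)\neq0$. So critical points are nondegenerate, hence isolated.

**(F2)** The function $u=\int|f|^{-3/2}dt$ satisfies $\nabla du=\psi g$, where $\psi=\frac12(q-t^2)f|f|^{-3/2}$. The Ricci identity gives $d\psi=-\frac12R\,du$. Hence

$$R=P(t),\qquad\text{where } P=2tf+\tfrac12(q-t^2)f'\ \text{ and }\ P'=3f.$$

**(F3)** Given $R=P(t)$ and $f(t)\ne0$, the second equation of (7) is equivalent, by the chain rule, to

$$\nabla dR=\alpha\,g+\rho\,dR^2,\qquad \alpha=\tfrac32(q-t^2)f^2,\qquad \rho=\frac{5f'}{6f^2}.\tag{8}$$

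Note that $\rho\,dR=\frac52\,d\log|f(t)|$.

**(F4)** *A nonempty open set carries at most one solution.* Let $(t,f)$ and $(\tilde t,\tilde f)$ be solutions. Work on the dense set where $dR\ne0$. There $g$ and $dR^2$ are linearly independent, so the metric determines $\rho$. Hence $\tilde f(\tilde t)/f(t)$ is locally constant. Since $f\,dt=\frac13dR=\tilde f\,d\tilde t$, locally $\tilde t=c_1t+c_2$ with $c_1\ne0$. The first equation of (7) now gives the polynomial identity

$$c_1^2\,t\,f(t)^2=(c_1t+c_2)\,\tilde f(c_1t+c_2)^2.$$

The leading coefficients give $c_1=1$. Each side has exactly one root of odd multiplicity, so $c_2=0$. Thus $\tilde t=t$ and $\tilde f=f$.

### Continuation

**Proposition 3.** *There is a solution on all of $M$.*

*Proof.* Let $\Omega$ be the set of points near which a solution exists. It is open and nonempty. By (F4), $t$ is well defined on $\Omega$ and the polynomial $f$ is locally constant. We must show that $\Omega=M$.

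*Step 1: $\Omega$ contains every point where $dR\ne0$.*

Near such a point take a rectangular chart $U$ with coordinates $(R,y)$. Points of type B are dense in $U$. So the connected open subsets of $U$ carrying a solution, which we call *pieces*, have dense union.

The tensors $g$ and $dR^2$ are independent at every point of $U$, and $\nabla dR$ lies in their span on each piece. Hence $\nabla dR=\alpha g+\rho\,dR^2$ on $U$, for smooth functions $\alpha$ and $\rho$.

The form $\rho\,dR$ is closed on each piece, hence on $U$. Write it as $\frac52\,d\log F$, where $F>0$ is a function of $R$. Put $\tau=\int dR/F$. Then $(\tau,y)$ are again rectangular coordinates on $U$.

On each piece, $F$ is a constant multiple of $f(t)$, so $t$ is an affine function of $\tau$. Therefore the four smooth functions

$$F,\qquad R,\qquad |d\tau|^2,\qquad \alpha$$

are polynomials in $\tau$ of degree at most 6 on each piece. By density, $\partial_y$ and $\partial_\tau^7$ annihilate them on $U$. So they are polynomials in $\tau$ on all of $U$.

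Choose one piece, and extend its $t$ to $U$ as an affine function of $\tau$. The relations

$$F=\text{const}\cdot f(t),\qquad R=P(t),\qquad |dt|^2=tf^2,\qquad \alpha=\tfrac32(q-t^2)f^2$$

are polynomial identities in $\tau$, so they persist on $U$. The first two give $f(t)\ne0$ and $\rho=5f'/(6f^2)$. By (F3), $(t,f)$ is a solution on $U$.

*Step 2: if $\gamma:[0,1]\to M$ is a geodesic with $\gamma([0,1))\subset\Omega$, then $z=\gamma(1)$ lies in $\Omega$.*

By Step 1 we may assume $dR(z)=0$. Along $\gamma([0,1))$ the polynomial $f$ is fixed, and $t$ stays in one component $J$ of $\{f\ne0\}\subset\mathbb R$. By (F2),

$$\ddot u=g(\dot\gamma,\dot\gamma)\,\psi,\qquad \dot\psi=-\tfrac12R\,\dot u.$$

This linear system has coefficients continuous on $[0,1]$, so $u$ is bounded. So is $R$. But $u=\int|f|^{-3/2}dt$ diverges at the roots of $f$, and $R=P(t)$ diverges at infinity. Hence $t$ stays in a compact subset of $J$.

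Since $P'=3f\neq0$ on $J$, the function $\hat t=(P|_J)^{-1}\circ R$ is defined and smooth near $z$. It agrees with $t$ near $\gamma(s)$ for all $s<1$ close to 1. By continuity it satisfies (7) at the point $z$. As in (F1), $z$ is then a nondegenerate critical point of $\hat t$, and so an isolated critical point of $R$.

By Step 1, a punctured disc around $z$ lies in $\Omega$. It is connected and meets $\gamma([0,1))$. So its solution has the same $f$, takes values in $J$, and therefore equals $(\hat t,f)$. Thus $z\in\Omega$.

By Step 2, no geodesic leaves the open set $\Omega$. Any two points of $M$ are joined by a broken geodesic, so $\Omega=M$. ∎

### Identifying the metric

**Lemma 4.** *Let $(M,g)$ and $(\tilde M,\tilde g)$ have the same signature and carry solutions $(t,f)$ and $(\tilde t,f)$. Suppose that $t(z)=\tilde t(\tilde z)$, and that $dt_z$ and $d\tilde t_{\tilde z}$ are both zero or both nonzero. Then an isometry between neighbourhoods sends $z$ to $\tilde z$.*

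*Proof.* By (7), the two covectors have the same squared length. So there is a linear isometry $L:T_zM\to T_{\tilde z}\tilde M$ with $L^*d\tilde t=dt$. Along the geodesics with initial vectors $v$ and $Lv$, both functions solve

$$\ddot t=\tfrac12(q-t^2)f\,g(v,v)+\frac{3f'}{2f}\,\dot t^{\,2}$$

with the same initial data. Hence they agree, and so do the curvatures $P(t)$ and $P(\tilde t)$. In dimension two, the Jacobi equations in corresponding parallel frames therefore coincide. So $\exp_{\tilde z}\circ L\circ\exp_z^{-1}$ is an isometry near $z$. ∎

Let $(t,f)$ be the solution on $M$, and let $z\in M$.

**If $t(z)\ne0$, then $z$ is regular.** Apply Lemma 4 to $M$ and a model (6) with the same $f$, choosing the sign to match the signature. The value $t(z)$ does occur in this model. Indeed, (B3) covers all $t$ with $tf(t)\neq0$. For (B1) and (B2) we have $f(0)=0$, so $t$ never vanishes on $M$ and keeps the sign it has in the model.

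**If $t(z)=0$, then $g$ has the form (IV) near $z$.** In this case $q\ne0$. For $S$ as in Theorem 1, let $\sigma=\det S=\pm1$. Where $S\ne0$, define $\theta$ locally by $d\theta=(x\,dy-y\,dx)/S$. Then $g_S=dS^2/(4S)+\sigma S\,d\theta^2$, so (IV) equals

$$\kappa\Big(\frac{dS^2}{4S\varphi^2}+\sigma\frac{S}{\varphi}\,d\theta^2\Big).\tag{9}$$

After rescaling $\theta$, this is a model (B3). It has the form (6) with

$$t=\nu S,\qquad p=\tfrac12c\nu,\qquad q=\tfrac12\varepsilon\nu^2,\qquad \nu=(16/\kappa)^{1/3}.\tag{10}$$

By continuity, $(\nu S,f)$ is a solution for (IV) on $S=0$ as well.

Formulas (10) give a bijection between triples $(\kappa,c,\varepsilon)$ and pairs $(p,q)$ with $q\ne0$. Choose the triple that gives our $f$, and choose $S$ with the signature of $g$. If $dt_z=0$, apply Lemma 4 with $\tilde z=(0,0)$. If $dt_z\ne0$, this covector is null, so $S=x^2-y^2$; apply Lemma 4 with $\tilde z=(1,1)$.

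This proves the existence of the normal forms in Theorem 1.

## 5. Dimensions and uniqueness

We consider each normal form wherever it defines a metric, with positive bases under fractional powers.

### Forms (I)–(III)

Using (5) and a rescaling, treat (I) as (III) with $\kappa=1$ and $\eta=0$. Where $x\ne0$, put $\delta=\operatorname{sign}(x^n)$ and introduce coordinates $(s,Y)$ with $|x|=e^{\lambda s}$, as follows.

- For (II), take $\lambda=-2/(n-2)$ and $Y=y$.
- For (I) and (III), take $\lambda=-1/(n-1)$ and $Y=y+\varepsilon\int x^{-n}D^{-1/2}dx$. The metric is then $\kappa\varepsilon\,(x^nD^{-1}dY^2-x^{-n}D^{-2}dx^2)$.

After rescaling $Y$, and translating $s$ for (I), we obtain these models.

| Form | Model | $b$ | Other parameters of the model |
|---|---|---|---|
| (I) | (A1) | $-n/(n-1)$ | signs $(-\varepsilon\delta,\ \varepsilon\delta)$ |
| (II) | (A2) | $2n/(n-2)$ | $a=\kappa\varepsilon_1\lambda^2$, signs $(\varepsilon_1\varepsilon_2,\ \eta\delta)$ |
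| (III) | (A2) | $-n/(n-1)$ | $a=-\kappa\varepsilon\delta\lambda^2$, signs $(-\eta\delta,\ \eta\delta)$ |

The family of the model and the value of $b$ determine the form and $n$. For even $n$ we have $\delta=1$. For odd $n$, form (I) has no further parameter, while in (II) and (III) we have $\eta=1$, so the last sign is $\delta$. In each case all remaining parameters can be read from the table. By Theorem 0(3), distinct metrics (I)–(III) have no isometric open subsets.

Theorem 0(2) and Lemma 2 give $\dim\mathfrak p\le2$. Up to a constant multiple of $\partial_y$, the projective field $\partial_s+Y\partial_Y$ equals

$$\lambda x\partial_x+y\partial_y\ \text{ for (II)},\qquad \lambda x\partial_x+\Big(y+\tfrac12\varepsilon\eta b\int_0^xD^{-3/2}dx\Big)\partial_y\ \text{ for (I), (III)}.$$

These fields are smooth across $x=0$, hence projective there too. Together with $\partial_y$ they give $\dim\mathfrak p=2$.

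### Form (IV)

By (F4) and (10), an isometry between open subsets of two metrics (IV) preserves $\kappa$, $c$, $\varepsilon$ and the function $S$. By (9), $\det g$ has the sign of $\sigma\varphi$, so $\sigma$ is preserved too. When $\sigma=1$, the sign of $S$ distinguishes the two definite forms. So the two metrics have the same parameters.

Since (9) has type B, $\dim\mathfrak p\le3$. For equality, we show that the linear action of $SL(2,\mathbb R)$ is projective. We do this by identifying the geodesics with a classical invariant family, the central conics of fixed determinant.

Put $r=1/S$. Parametrise a curve $r=r(\theta)$ by $\dot\theta=\varphi/S$. By (9), $g(\dot\gamma,\partial_\theta)$ is then constant, and

$$g(\dot\gamma,\dot\gamma)=\frac\kappa r\Big(\tfrac14r_\theta^2+\sigma(r^2+c\varepsilon r+2\varepsilon)\Big).$$

For a quadratic form $Q$, the conic $Q=1$ is the curve $r=Q/S$, the right side being a function of $\theta$. Computing the Gram determinant of $Q-rS$ on the position vector and $\partial_\theta$ gives

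$$\tfrac14r_\theta^2=-\det(Q-rS)=-\sigma r^2+\text{const}\cdot r-\det Q.$$

If $\det Q=2\sigma\varepsilon$, it follows that $g(\dot\gamma,\dot\gamma)$ is constant. The acceleration is then orthogonal both to $\dot\gamma$ and to the Killing field $\partial_\theta$. So the conic is a geodesic wherever $S\ne0$ and $r_\theta\ne0$.

Such a conic passes through every nonzero point in every nonradial direction, and the family is $SL(2,\mathbb R)$-invariant. Thus each element of $SL(2,\mathbb R)$ preserves the equation of unparametrised geodesics on a dense set of directions, and by continuity on all of them. So $\dim\mathfrak p=3$.

These dimensions hold on every connected open subset, so they also distinguish (IV) from (I)–(III). Theorem 1 is proved. ∎

### The singular sets, and two consequences

The points $x=0$ of (I)–(III) are indeed singular. There $d(g(K,K))=0$ for the Killing field $K$, and this never happens in a model of type A. The points $S=0$ of (IV) are singular because $t=0$ there, and this never happens in a model of type B.

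**Corollary 5** ([MMS, Theorems 3 and 4]). *Let $\dim\mathfrak p(g)\ge2$. Then either $g$ has constant curvature, or all regular points belong to the same one of the six families of models. Every point has a neighbourhood with a nontrivial Killing field.*

*Proof.* In §3, the set of points in case (a) is open. It is also closed, because near a point in case (b) or (c) the function $N$ is not constant on any open set. So it is empty. The points in case (c) are singular, and in case (b) the constants $b,\beta$ determine the family.

In §4, the polynomial $f$ determines the family: it is (B1) if $p=q=0$, (B2) if $q=0\ne p$, and (B3) if $q\neq0$.

Metrics of constant curvature have local Killing fields. The models and the forms (5), (II), (III) admit $\partial_y$, and (IV) admits the generator of the linear isometries of $S$. ∎
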